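\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\el}[1]{\langle #1 \rangle}
\newcommand{\plug}{\mathbin{\triangleright}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Zcon}{Z^{\mathrm{con}}}

\begin{document}

\title{Thin Behaviours Are Inductive\\ Without Normal Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

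\begin{abstract}
A state of a coalgebra for an analytic functor is thin if at most countably many infinite paths start from it. Chernev, C\^{i}rstea, Hansen and Kupke proved that thin behaviours form the initial algebra for two operations subject to one equation. Their proof builds a unique normal term for each thin behaviour and shows that every term can be converted to normal form. We give a short, self-contained proof that needs no normal terms. It rests on the fact that unfolding a term never raises its height and preserves it along at most one edge. Completeness of the equation then follows by considering a counterexample of least height. The proof covers all analytic functors and allows countable arities.
\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation}
Thin trees, those with countably many infinite branches, can be built inductively, and this gives them an algebraic language theory much like that of infinite words~\cite{BIS13,Skr16}. Chernev, C\^{i}rstea, Hansen and Kupke~\cite{CCHK25} carried this inductive structure over to coalgebras~\cite{Rut00} for an analytic functor $F$, in which the successors of a state are given only up to a group of symmetries. They use two operations. One forms a state from an $F$-structure of successors. The other forms an infinite path from a stream of one-hole contexts. An algebra for these operations is \emph{coherent} if evaluating a stream gives the same result as evaluating its tail and plugging the value into its head. Their main result~\cite[Cor.~VII.6]{CCHK25} is that \emph{thin behaviours form an initial coherent algebra}. It is the basis of their later construction of unambiguous automata~\cite{CCHK25b}.

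The hard part is completeness: the equation must identify any two terms with the same behaviour. In~\cite{CCHK25} this is proved by introducing a two-component rank and a class of normal terms, and then establishing existence of normal representatives, their uniqueness, and normalisation. Five auxiliary lemmas support these three steps. The statement of the theorem mentions none of this machinery, so it is natural to ask whether two terms can be compared directly.

\paragraph*{Contributions}
We show that they can, and obtain a proof of the whole theorem that assumes no result of~\cite{CCHK25}.

1) We measure a term by its ordinary height. One unfolding step never raises the height, and it can preserve the height only by passing to the tail of a stream (Lemma~\ref{lem:descent}). It follows at once that every term denotes a thin behaviour.

2) We prove completeness by a single minimal-counterexample argument (Theorem~\ref{thm:complete}). Take two terms of least heights that have the same behaviour but different values in a coherent algebra. The disagreement passes to a pair of matching successors, and by minimality these are the tails of two streams whose heads have the same value. Repeating this shows that the streams have the same value at every index, which is a contradiction. This argument replaces existence, uniqueness and normalisation together.

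3) We deduce the theorem in full: thin behaviours are exactly the denotations of terms (Theorem~\ref{thm:thin}), they are isomorphic to the quotient of the term algebra by the equation, and they form an initial coherent algebra (Corollary~\ref{cor:main}).

\paragraph*{Related Work}
The theorem and the notions in its statement are due to~\cite{CCHK25}, which contains the only earlier proof that we know of. A version for trees, also based on canonical representatives, was announced in~\cite{CCGHK24}. Our new ingredient is the proof of Theorem~\ref{thm:complete}. Lemmas~\ref{lem:paths}, \ref{lem:solve} and~\ref{lem:sound} are routine facts that also appear in~\cite{CCHK25}, and we prove them again for completeness of exposition. The proof that thin behaviours are denoted by terms (Proposition~\ref{prop:thin-con}) is a condensed form of the one in~\cite[Sec.~VI]{CCHK25}, which is in turn a perfect-set argument in the style of Cantor and Bendixson~\cite{Kec95}.

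Ordinal labellings that never increase, and stay constant at no more than one child, are a known characterisation of thin trees~\cite[Exercise~160]{Boj20}. They are closely related to the ranks and skeletons of~\cite{BIS13,Skr16}. Lemma~\ref{lem:descent} observes that the height of terms is such a labelling. Inductive arguments showing that different evaluations of a thin tree agree are also known, for consistent markings~\cite{BS13,Skr16} and for evaluations in tree algebras~\cite[Prop.~5.9]{Blu26}. Those results concern ordered trees and many-sorted algebras with operations for composing contexts.

\section{Preliminaries}

We work in $\Set$, with the axiom of choice. For a functor $K$, a \emph{$K$-algebra} is a map $\gamma\colon KC\to C$, and a morphism to $\delta\colon KD\to D$ is a map $f\colon C\to D$ with $f\circ\gamma=\delta\circ Kf$. Dually, a \emph{$K$-coalgebra} is a map $\tau\colon T\to KT$, and a morphism to $\rho\colon S\to KS$ is a map $f\colon T\to S$ with $\rho\circ f=Kf\circ\tau$.

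We use the following standard facts. Every accessible set functor has an initial algebra and a final coalgebra~\cite[Thm.~6.10]{AMM18}. Their structure maps are bijective (Lambek's lemma), and an initial algebra has no proper subalgebra. Since set functors preserve surjections, the image of an algebra morphism is a subalgebra. For the same reason the \emph{homomorphism theorem} holds: if $e$ and $f$ are algebra morphisms with the same domain, $e$ is surjective, and $e(a)=e(b)$ implies $f(a)=f(b)$, then $f=g\circ e$ for a unique algebra morphism $g$.

\begin{definition}[Analytic functor~\cite{Joy86}]
Let $I$ be a set. For each $i\in I$, let $U_i$ be a set of \emph{positions} and $H_i$ a group of permutations of $U_i$. Put
\[
FX=\bigsqcup_{i\in I}X^{U_i}/H_i ,
\]
where $\phi\colon U_i\to X$ is identified with $\phi\circ\sigma$ for all $\sigma\in H_i$. We write $\el{i,\phi}$ for the class of $\phi$ and call $\phi$ a \emph{listing} of it. On maps, $Ff\el{i,\phi}=\el{i,f\circ\phi}$.
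\end{definition}

\begin{assumption}
Throughout, $F$ is a functor of this form with every $U_i$ finite or countably infinite. Analytic functors in the usual sense are the case of finite $U_i$.
\end{assumption}

\begin{definition}[Contexts~\cite{AAMG05,CCHK25}]
The \emph{derivative} $F'$ is defined in the same way as $F$, but from partial maps $\chi\colon U_i\rightharpoonup X$ that are undefined at exactly one position, the \emph{hole}. The elements $\el{i,\chi}$ of $F'X$ are called \emph{contexts}. The \emph{plug-in} $\el{i,\chi}\plug x\in FX$ is obtained by giving $\chi$ the value $x$ at the hole.
\end{definition}

The plug-in is natural: $Ff(k\plug x)=F'f(k)\plug f(x)$. We write $\phi\setminus u$ for $\phi$ with its value at $u$ deleted, so that
\[
\el{i,\phi\setminus u}\plug\phi(u)=\el{i,\phi}.
\]
An element \emph{occurs} in $\el{i,\phi}$ or $\el{i,\chi}$ if it is a value of $\phi$ or $\chi$, respectively. For $Y\subseteq X$, we regard $FY$ and $F'Y$ as the subsets of $FX$ and $F'X$ in which only elements of $Y$ occur. The next lemma lets us argue position by position in spite of the symmetries.

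\begin{lemma}\label{lem:listing}
Let $f\colon X\to Y$, $\bar x\in FX$, $k\in F'X$ and $x\in X$.
\begin{enumerate}
\item[(i)] If $Ff(\bar x)=\el{i,\theta}$, then $\bar x=\el{i,\psi}$ for some $\psi$ with $f\circ\psi=\theta$.
\item[(ii)] If $k\plug x=\el{i,\phi}$, then there is a position $w$ with $k=\el{i,\phi\setminus w}$ and $x=\phi(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take any listing $\psi_0$ of $\bar x$. Then $\theta=f\circ\psi_0\circ\sigma$ for some $\sigma\in H_i$. Put $\psi=\psi_0\circ\sigma$.

(ii) Write $k=\el{i,\chi}$ with hole $v$, and let $\chi^+$ extend $\chi$ by $v\mapsto x$. Then $\phi=\chi^+\circ\sigma$ for some $\sigma\in H_i$. Put $w=\sigma^{-1}(v)$, so that $\phi\setminus w=\chi\circ\sigma$ and $\phi(w)=x$.
\end{proof}

\section{Thin coalgebras}

This section recalls thinness and checks that it depends only on the behaviour of a state. We write $(Z,\zeta)$ for the final $F$-coalgebra. Its elements are \emph{behaviours}, and the behaviour of a state is its image under the unique morphism into $Z$.

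\begin{definition}[Thin state]
An $F$-coalgebra $(T,\tau)$ determines a directed multigraph on $T$: if $\tau(t)=\el{i,\phi}$, there are $|\phi^{-1}(s)|$ edges from $t$ to $s$. Paths are sequences of consecutive edges. A state is \emph{thin} if at most countably many infinite paths start from it.
\end{definition}

Given any listing $\phi$ of $\tau(t)$, we may index the edges out of $t$ by positions, with edge $u$ leading to $\phi(u)$.

\begin{lemma}\label{lem:paths}
Let $f\colon(T,\tau)\to(S,\rho)$ be an $F$-coalgebra morphism. Then $t\in T$ is thin if and only if $f(t)$ is thin.
\end{lemma}
\begin{proof}
If $\phi$ lists $\tau(t)$, then $f\circ\phi$ lists $\rho(f(t))$. So for each $t$ there is a bijection from the edges out of $t$ to the edges out of $f(t)$ that takes an edge with target $s$ to one with target $f(s)$. Applying these bijections step by step gives a bijection between the infinite paths from $t$ and those from $f(t)$.
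\end{proof}

\section{Syntax and semantics}

We now set up the terms of~\cite{CCHK25} and their interpretation in $Z$. Let $GX=(F'X)^\omega$. For a stream $c=(c_0,c_1,\dots)\in GX$, write $\tl c=(c_1,c_2,\dots)$. An element occurs in $c$ if it occurs in some $c_n$. Only countably many elements occur in a member of $FX$ or $GX$, so $F$ and $F+G$ are accessible.

From now on, \emph{algebra} means $(F+G)$-algebra. We write its structure as $\gamma=[\gamma_0,\gamma_1]$, with $\gamma_0\colon FC\to C$ and $\gamma_1\colon GC\to C$.

\begin{definition}[Coherence]
An algebra $(C,\gamma)$ is \emph{coherent} if, for all $c\in GC$,
\begin{equation}\label{eq:coh}
\gamma_1(c)=\gamma_0\bigl(c_0\plug\gamma_1(\tl c)\bigr). \tag{$\dagger$}
\end{equation}
\end{definition}

To make $Z$ an algebra, we need to compose infinitely many contexts.

\begin{lemma}\label{lem:solve}
For each $c\in GZ$ there is exactly one sequence $(z_n)_{n\in\omega}$ in $Z$ with $\zeta(z_n)=c_n\plug z_{n+1}$ for all $n$.
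\end{lemma}
\begin{proof}
Extend $(Z,\zeta)$ to a coalgebra on $Z+\omega$ by $n\mapsto c_n\plug(n+1)$. A map $Z+\omega\to Z$ is a coalgebra morphism exactly when it is the identity on $Z$ and its values $z_n$ on $\omega$ satisfy the stated equations. By finality there is exactly one such map.
\end{proof}

Define $\beta_0=\zeta^{-1}$ and $\beta_1(c)=z_0$. The algebra $(Z,\beta)$ is coherent, because $(z_{n+1})_{n\in\omega}$ is the solution for $\tl c$. Conversely, any map $\beta_1$ with $\zeta(\beta_1(c))=c_0\plug\beta_1(\tl c)$ for all $c$ yields the solution $z_n=\beta_1(\tl^n c)$. This identity is the defining property of $\beta_1$ in~\cite{CCHK25}, so we have the same algebra.

\begin{definition}[Terms and constructible behaviours]
Let $(A,\alpha)$ be the initial algebra, whose elements we call \emph{terms}. The \emph{semantics} is the unique algebra morphism $\sem{-}\colon A\to Z$. Its image $\Zcon$ is a subalgebra of $(Z,\beta)$, whose elements are called \emph{constructible}.
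\end{definition}

Each term is uniquely of the form $\alpha_0(\bar a)$ or $\alpha_1(c)$. We can therefore define the \emph{unfolding} $\epsilon\colon A\to FA$ by
\[
\epsilon(\alpha_0(\bar a))=\bar a,\qquad
\epsilon(\alpha_1(c))=c_0\plug\alpha_1(\tl c).
\]

\begin{definition}\label{def:respect}
An algebra morphism $f\colon(A,\alpha)\to(C,\gamma)$ \emph{respects}~\eqref{eq:coh} if, for all $c\in GA$,
\[
f(\alpha_1(c))=f\bigl(\alpha_0(c_0\plug\alpha_1(\tl c))\bigr).
\]
\end{definition}

This says that $f=f\circ\alpha_0\circ\epsilon$, since $\alpha_0\circ\epsilon$ fixes the terms $\alpha_0(\bar a)$. As $f\circ\alpha_0=\gamma_0\circ Ff$, it is equivalent to
\begin{equation}\label{eq:unfold}
f=\gamma_0\circ Ff\circ\epsilon .
\end{equation}

\begin{lemma}[Soundness]\label{lem:sound}
If $(C,\gamma)$ is coherent, then the algebra morphism $f\colon A\to C$ respects~\eqref{eq:coh}. In particular, $\sem{-}$ is an $F$-coalgebra morphism $(A,\epsilon)\to(Z,\zeta)$.
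\end{lemma}
\begin{proof}
The morphism $f$ sends the two terms in Definition~\ref{def:respect} to the two sides of~\eqref{eq:coh} for the stream $Gf(c)$. For $f=\sem{-}$, equation~\eqref{eq:unfold} reads $\zeta\circ\sem{-}=F\sem{-}\circ\epsilon$.
\end{proof}

\section{Heights of terms}

This section proves the one property of terms that we need. The \emph{subterms} of $\alpha_0(\bar a)$ and $\alpha_1(c)$ are the terms occurring in $\bar a$ and $c$, respectively. The terms from which no infinite chain of subterms descends form a subalgebra of $A$, hence all of $A$. So the following recursion is well-founded.

\begin{definition}[Height]
The \emph{height} of a term $a$ is the ordinal
\[
\hgt(a)=\sup\{\hgt(b)+1\mid b\text{ is a subterm of }a\}.
\]
\end{definition}

\begin{lemma}[Descent]\label{lem:descent}
Let $\epsilon(a)=\el{i,\phi}$ and $u\in U_i$. Then $\hgt(\phi(u))\le\hgt(a)$. If equality holds, then $a=\alpha_1(c)$ for a stream $c$ with
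\[
c_0=\el{i,\phi\setminus u},\qquad \alpha_1(\tl c)=\phi(u),
\]
and $\hgt(\phi(v))<\hgt(a)$ for all $v\ne u$.
\end{lemma}
\begin{proof}
If $a=\alpha_0(\bar a)$, every $\phi(u)$ is a subterm of $a$ and has smaller height. If $a=\alpha_1(c)$, Lemma~\ref{lem:listing}(ii) gives a position $w$ with $c_0=\el{i,\phi\setminus w}$ and $\alpha_1(\tl c)=\phi(w)$. Every subterm of $\phi(w)$ is a subterm of $a$, so $\hgt(\phi(w))\le\hgt(a)$. For $v\ne w$, the term $\phi(v)$ occurs in $c_0$, so it has smaller height than $a$. Equality is thus possible only for $u=w$.
\end{proof}

\begin{example}\label{ex:height}
Let $FX=X+X^2$, with operations $\mathsf s$ and $\mathsf m$, and write $\square$ for the hole. The term $p=\alpha_1(\mathsf s(\square),\mathsf s(\square),\dots)$ has height $0$. The term $r=\alpha_1(\mathsf m(\square,p),\mathsf m(\square,p),\dots)$ has height $1$ and unfolds to $\mathsf m(r,p)$, so exactly one of its edges preserves height. The terms
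\begin{align*}
&\alpha_1(\mathsf m(\square,p),\mathsf s(\square),\mathsf s(\square),\dots),\\
&\alpha_1(\mathsf m(p,\square),\mathsf s(\square),\mathsf s(\square),\dots)
\end{align*}
have height $1$ and both unfold to $\mathsf m(p,p)$, so none of their edges preserves height.
\end{example}

\section{Thinness and Constructibility}

We next identify $\Zcon$ with the set of thin behaviours, one inclusion at a time.

\begin{proposition}\label{prop:con-thin}
Every constructible behaviour is thin.
\end{proposition}
\begin{proof}
Consider an infinite path from a term $a$ in $(A,\epsilon)$. By Lemma~\ref{lem:descent}, heights do not increase along it, so they are constant after some finite prefix. By the same lemma, each term has at most one height-preserving edge, so this prefix determines the path. There are countably many finite paths from $a$, since each $U_i$ is countable. Hence $a$ is thin, and so is $\sem a$ by Lemmas~\ref{lem:paths} and~\ref{lem:sound}.
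\end{proof}

\begin{proposition}\label{prop:thin-con}
Every thin behaviour is constructible.
\end{proposition}
\begin{proof}
Let $N=Z\setminus\Zcon$. Every $z\in N$ has an edge into $N$, as otherwise $\zeta(z)\in F\Zcon$ and $z=\beta_0(\zeta(z))\in\Zcon$.

We claim that from each $z\in N$, some finite path within $N$ reaches a state with two distinct edges into $N$. If not, then following the unique edge into $N$ at every step gives states $z=z_0,z_1,\dots$ in $N$. Deleting the position of that edge from $\zeta(z_n)$ gives a context $c_n\in F'\Zcon$ with $\zeta(z_n)=c_n\plug z_{n+1}$. By Lemma~\ref{lem:solve}, $z=\beta_1(c)\in\Zcon$, a contradiction.

Thus every finite path ending in $N$ has two extensions ending in $N$, neither a prefix of the other. Iterating this from any $z\in N$ assigns distinct infinite paths from $z$ to all infinite binary sequences. So $z$ is not thin.
\end{proof}

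Together with Lemma~\ref{lem:paths}, the two propositions give the following.

\begin{theorem}\label{thm:thin}
A state of an $F$-coalgebra is thin if and only if its behaviour is constructible. In particular, $\Zcon$ is the set of thin behaviours. \qed
\end{theorem}

\section{Axiomatisation of Thin Behaviours}

It remains to show that~\eqref{eq:coh} accounts for all equalities between denotations of terms. The last two terms in Example~\ref{ex:height} show the obstacle: streams with the same semantics can have their holes in different places. The point of the following proof is that this cannot happen in a minimal counterexample.

\begin{theorem}[Completeness]\label{thm:complete}
Let $f\colon(A,\alpha)\to(C,\gamma)$ be an algebra morphism that respects~\eqref{eq:coh}. Then $\sem a=\sem b$ implies $f(a)=f(b)$.
\end{theorem}
\begin{proof}
Call a pair of terms $(a,b)$ \emph{bad} if $\sem a=\sem b$ and $f(a)\ne f(b)$. Suppose that bad pairs exist. Call a bad pair \emph{minimal} if $(\hgt(a),\hgt(b))$ is lexicographically least among all bad pairs.

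\smallskip
\emph{Claim. Every minimal pair has the form $(\alpha_1(c),\alpha_1(d))$, where $F'f(c_0)=F'f(d_0)$ and $(\alpha_1(\tl c),\alpha_1(\tl d))$ is again a minimal pair.}
\smallskip

Let $(a,b)$ be minimal, with $\epsilon(a)=\el{i,\phi}$. By Lemma~\ref{lem:sound}, $F\sem{-}$ maps $\epsilon(a)$ and $\epsilon(b)$ to the same element. So by Lemma~\ref{lem:listing}(i) we can write $\epsilon(b)=\el{i,\psi}$ with $\sem{\phi(v)}=\sem{\psi(v)}$ for all $v\in U_i$. By~\eqref{eq:unfold},
\[
\gamma_0\el{i,f\circ\phi}=f(a)\ne f(b)=\gamma_0\el{i,f\circ\psi},
\]
so $(\phi(u),\psi(u))$ is bad for some position $u$. By Lemma~\ref{lem:descent}, $\hgt(\phi(u))\le\hgt(a)$ and $\hgt(\psi(u))\le\hgt(b)$. Minimality makes both of these equalities. Hence $(\phi(u),\psi(u))$ is minimal, and Lemma~\ref{lem:descent} applies to both terms at the same position $u$:
\begin{align*}
a&=\alpha_1(c), & c_0&=\el{i,\phi\setminus u}, & \alpha_1(\tl c)&=\phi(u),\\
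b&=\alpha_1(d), & d_0&=\el{i,\psi\setminus u}, & \alpha_1(\tl d)&=\psi(u).
\end{align*}
For $v\ne u$ we have $\hgt(\phi(v))<\hgt(a)$, so $(\phi(v),\psi(v))$ is not bad, and therefore $f(\phi(v))=f(\psi(v))$. Thus $F'f(c_0)=F'f(d_0)$, which proves the claim.

Now take a minimal pair $(\alpha_1(c),\alpha_1(d))$. Since $\alpha_1$ is injective, applying the claim to successive tails gives $F'f(c_n)=F'f(d_n)$ for every $n$. That is, $Gf(c)=Gf(d)$. Then
\[
f(\alpha_1(c))=\gamma_1(Gf(c))=\gamma_1(Gf(d))=f(\alpha_1(d)),
\]
although the pair is bad. This is a contradiction.
\end{proof}

\begin{definition}[Quotient]
A \emph{quotient of $A$ by~\eqref{eq:coh}} is an algebra morphism $q\colon A\to A/{\approx}$ that respects~\eqref{eq:coh} and through which every algebra morphism respecting~\eqref{eq:coh} factors uniquely. We write $a\approx b$ for $q(a)=q(b)$.
\end{definition}

This universal property determines $q$ up to isomorphism. It spells out the definition in~\cite{CCHK25}, where $q$ is the coequaliser of the free extensions of the two maps $\alpha_1$ and $\alpha_0\circ\epsilon\circ\alpha_1$ from $GA$ to $A$. We can now conclude the main result.

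\begin{corollary}\label{cor:main}
The thin behaviours form a subalgebra $\Zcon$ of $(Z,\beta)$ with the following properties.
\begin{enumerate}
\item[(i)] The semantics $A\to\Zcon$ is a quotient of $A$ by~\eqref{eq:coh}. Hence $\Zcon\cong A/{\approx}$ as algebras, and $a\approx b$ if and only if $\sem a=\sem b$.
\item[(ii)] $\Zcon$ is an initial coherent $(F+G)$-algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:thin}, the thin behaviours form the subalgebra $\Zcon$, which inherits coherence from $(Z,\beta)$. Let $e\colon A\to\Zcon$ be the semantics with its codomain restricted. It is a surjective algebra morphism, and it respects~\eqref{eq:coh} by Lemma~\ref{lem:sound}. If $f\colon A\to C$ is any algebra morphism respecting~\eqref{eq:coh}, then Theorem~\ref{thm:complete} and the homomorphism theorem give a unique algebra morphism $g$ with $f=g\circ e$. This proves (i).

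Let $(C,\gamma)$ be coherent. The morphism $f\colon A\to C$ respects~\eqref{eq:coh} by Lemma~\ref{lem:sound}, so (i) gives a morphism $g\colon\Zcon\to C$. Any morphism $g'\colon\Zcon\to C$ satisfies $g'\circ e=f$ by initiality of $A$, so $g'=g$. This proves (ii).
\end{proof}

\begin{remark}
The theorem fails for the finite power set functor, as shown in~\cite[Sec.~VII]{CCHK25}. There the terms $a=\alpha_1(\emptyset,\emptyset,\dots)$ and $b=\alpha_1(\{a\},\{a\},\dots)$ have the same semantics but are not identified by~\eqref{eq:coh}. They unfold to $\{a\}$ and $\{a,b\}$, whose elements cannot be matched one to one. So the step of our proof that breaks is the use of Lemma~\ref{lem:listing}(i).
\end{remark}

\section{Conclusion}

We have proved that thin behaviours form an initial coherent algebra by comparing terms directly. Apart from routine facts about the semantics, the proof consists of the descent lemma, a perfect-set argument and one minimal counterexample. Normal terms remain useful for the finer results of~\cite{CCHK25} on canonical representatives and the Cantor--Bendixson rank, which we have not treated here.

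Countability of the sets $U_i$ is needed only in Proposition~\ref{prop:con-thin}. For arbitrary sets of positions the functors are still accessible, and the same proof shows that the constructible behaviours form an initial coherent algebra. It would be interesting to know whether a similar direct comparison gives a complete axiomatisation for terms built from ultimately periodic streams, the finitary syntax proposed in~\cite{CCHK25}.

\end{document}
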